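\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\inv}{^{-1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
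\numberwithin{equation}{section}

\begin{document}
\title[Linear Mixing Times for Generic Word Measures]{Linear Mixing Times for Generic Word Measures on Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk driven by a word of length $\ell$ on a compact simple Lie group of large rank. Avni, Glazer, Keevash, and Lifshitz proved that its $L^\infty$ mixing time is $O(\ell^2)$, and asked whether it is $O(\ell)$. We prove the linear bound for all but an exponentially small proportion of words, and for every positive word, where it is optimal. More precisely, we obtain the bound $O(\ell\beta)$ for every nontrivial word, where $\beta\le\ell$ is a combinatorial invariant that we call the blocking number. The proof rests on a grading by the free group, which controls the trace of a word after its letters have been fixed arbitrarily on subspaces of linear dimension. The question remains open for words with large blocking number.
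\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A nontrivial word in a free group tends to behave randomly when it is evaluated in a large simple group, and much of the theory of word maps consists of making this tendency quantitative. This paper brings together two ways of doing so for compact Lie groups: (1) following individual vectors as the letters of a word are applied to them, and (2) the asymptotic freeness of large random matrices. The first reaches very rare events, but loses a constant factor at each letter. The second has no such loss, but describes only typical behavior. In combination they give bounds with the correct dependence on the length of the word.

By way of background, a theorem of Borel states that every nontrivial word map on a semisimple algebraic group is dominant \cite{Borel}. The probabilistic Waring problem asks for a finer statement: how many independent random values of a word must be multiplied before the product is nearly uniform? For finite simple groups, Larsen, Shalev, and Tiep showed that two values suffice in the $L^1$ norm. In the $L^\infty$ norm they showed that $O(\ell^4)$ values suffice for a word of length $\ell$, and $O(\ell^2)$ in large rank \cite{LST}.

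For compact Lie groups, the problem is tied to random matrix theory. Expected values of characters of small degree have been studied by Magee and Puder, and by Magee and de la Salle \cite{MP, MdlS}, following the work of Voiculescu \cite{Voiculescu}. Avni and Glazer conjectured a power saving for the expected value of every irreducible character \cite{AG}. Avni, Glazer, and Larsen established it for characters of unitary groups of very large or very small degree \cite{AGL}. The conjecture was recently proved by Avni, Glazer, Keevash, and Lifshitz, who deduced that the $L^\infty$ mixing time in large rank is $O(\ell^2)$ \cite{AGKL}. They ask whether the quadratic dependence can be made linear \cite[Remark 1.2(1)]{AGKL}.

In this paper, we answer their question affirmatively for almost all words, and for several natural families. We recall the problem in Section \ref{subsec:whatmix} and describe our method in Section \ref{subsec:whatblock}. The results are stated in Section \ref{subsec:main}, and Section \ref{subsec:future} explains what they leave open.

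\subsection{What is the mixing time of a word?}\label{subsec:whatmix}

Let $w$ be a nontrivial element of the free group $F_d$, and let $\ell=\ell(w)$ be its reduced length. By a compact simple Lie group we mean a compact connected Lie group $K$ with simple Lie algebra. The word measure $\nu_{w,K}$ is the law of $w(x)=w(x_1,\dots,x_d)$, where the $x_i$ are independent Haar random elements of $K$. We identify an absolutely continuous measure with its density.

\begin{definition} The mixing time $t_\infty(w)$ is the least $t$ such that $\|\nu_{w,K}^{*t}-1\|_\infty\to0$ as the rank of the compact simple Lie group $K$ tends to infinity. \end{definition}

\begin{theorem}{\cite[Theorem 1.1 and Remark 1.2]{AGKL}}\label{thm:AGKL} We have $t_\infty(w)=O(\ell(w)^2)$ for all nontrivial words, and $t_\infty(x^\ell)=\Omega(\ell)$. \end{theorem}

What slows down mixing is the event that $w(x)$ is close to a scalar. In $\Un(n)$, concentration of measure bounds the probability of this event by $\exp(-cn^2/\ell^2)$, because the word map is $\ell$-Lipschitz. A linear mixing time calls for the bound $\exp(-cn^2/\ell)$. By following vectors along the word, Avni, Glazer, and Larsen showed that the probability that more than half of the eigenvalues lie in an arc of diameter $2\delta$ is at most $2^{3n^2}\delta^{n^2/(16(\ell+1))}$ \cite{AGL}. This has the desired exponent, but it gives no information unless $\delta$ is exponentially small in $\ell$.

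\subsection{What is the blocking number?}\label{subsec:whatblock}

Write $w=\sigma_\ell\cdots\sigma_1$ in reduced form, so that each letter $\sigma_j$ is a generator or the inverse of a generator.

\begin{definition}\label{def:block} A subset $I\subseteq\{1,\dots,\ell\}$ \emph{kills} $w$ if deleting the letters $\sigma_j$ with $j\in I$ leaves a word equal to $1$ in $F_d$. The \emph{blocking number} of $w$ is
$$\beta(w)=\min\Big\{\sum_{j=1}^\ell y_j \ \Big|\ y_j\ge0, \text{ and } \sum_{j\in I}y_j\ge1 \text{ whenever $I$ kills $w$}\Big\}.$$
\end{definition}

The full set kills $w$ and the empty set does not, so $1\le\beta(w)\le\ell(w)$.

\begin{example} Suppose that $w$ is positive, that is, it contains no inverses. Only the full set kills $w$, and so $\beta(w)=1$. \end{example}

The blocking number enters our argument as follows:
\begin{enumerate}
\item Fix each $x_i$ arbitrarily on a subspace of dimension at most $\kappa n$. Each letter becomes the sum of a fixed part and a random part, and $w(x)$ decomposes into components indexed by $F_d$.
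\item The squared norms of these components form the law of a random subword of $w$, in which each letter is deleted with probability at most $\kappa$. It follows that the normalized trace of $w(x)$ is still small, provided that $\kappa\beta(w)$ is small.
\item We may therefore test $w(x)$ on $cn/(\ell\beta(w))$ random vectors in succession. Whatever the earlier tests have revealed, the next vector is exponentially unlikely to be an approximate eigenvector.
\item We convert the resulting bound into one for characters, using the multiplicativity of highest weight matrix coefficients.
\end{enumerate}

\subsection{Main results}\label{subsec:main}

Throughout, $c$ and $C$ denote positive absolute constants, whose values may change from one occurrence to the next.

\begin{theorem}[Theorem \ref{thm:mixing}] For every nontrivial word $w$, we have
$$t_\infty(w)\le C\,\ell(w)\,\beta(w).$$ \end{theorem}

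Since $\beta(w)\le\ell(w)$, this contains the upper bound of Theorem \ref{thm:AGKL}, and the proof is independent of \cite{AGKL}. The blocking number is bounded for most words, which gives the following.

\begin{cor}[Corollary \ref{cor:linear}] The bound $t_\infty(w)\le C\ell(w)$ holds for all but a proportion $(2d-1)^{-\ell/3}$ of the words of length $\ell$ in $F_d$, for every $d\ge2$ and $\ell\geq 1$. It also holds for every word in which some generator occurs, and always with the same sign. \end{cor}

The second class contains the words $x^\ell$, so the order of this bound cannot be improved there. Both statements come from an estimate on Fourier coefficients. The exponent previously known in large rank was $1-c/\ell^2$ \cite{AGKL}.

\begin{theorem}[Theorem \ref{thm:fourier}] Let $K$ be a compact simple Lie group whose rank is sufficiently large in terms of $\ell(w)$. For every irreducible character $\chi$ of $K$,
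$$\E\,|\chi(w(x))|\le\chi(1)^{1-c/(\ell(w)\beta(w))}.$$ \end{theorem}

The probabilistic input is the next result, in which the range of $\delta$ does not depend on the word.

\begin{theorem}[Theorem \ref{thm:spread}] There is an absolute constant $\delta_0>0$ with the following property. Let $G$ be $\SO(n)$, $\Un(n)$, or $\Sp(n)$, with $n$ sufficiently large in terms of $\ell(w)$, and let $0<\delta\le\delta_0$. The probability that more than nine tenths of the eigenvalues of $w(x)$ lie at distance less than $\delta$ from some point of the unit circle is at most $\delta^{\,cn^2/(\ell(w)\beta(w))}$. \end{theorem}

\subsection{Limitations and future directions}\label{subsec:future}

We do not prove the linear bound for every word. The blocking number is unbounded: certain iterated commutators have $\beta(w)\ge\sqrt{\ell(w)}$ (Example \ref{ex:commutator}). The invariant enters only through Proposition \ref{prop:conditioned}. Thus the question of \cite{AGKL} would be settled in full if that proposition held with an absolute constant in place of $\beta(w)$. Our proof uses only the probability that each single letter is deleted, and one would have to exploit some independence between deletions.

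We also make no attempt to find the best constants, or the true mixing time of a generic word, which may be far smaller than its length.

\subsection{Outline}

Section \ref{sec:prelim} fixes notation for the classical groups (Section \ref{subsec:groups}), records facts about random vectors (Section \ref{subsec:vectors}), and reduces character bounds to bounds on products of minors (Section \ref{subsec:coeff}).

Section \ref{sec:spectrum} contains the main new argument. After a lemma on traces (Section \ref{subsec:monomials}), we introduce the grading by the free group (Section \ref{subsec:grading}) and show that the eigenvalues of a word rarely cluster (Section \ref{subsec:spread}).

Section \ref{sec:fourier} derives the bounds on Fourier coefficients and mixing times. Section \ref{sec:examples} estimates the blocking number for particular families and for generic words.

\section{Preliminaries}\label{sec:prelim}

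The material in this section is standard, and we include it in order to treat the three families of classical groups at once.

\subsection{Classical groups}\label{subsec:groups}

Let $\F$ be $\R$, $\C$, or $\HH$, let $V=\F^n$ with scalars acting on the right, and let $G$ be $\SO(n)$, $\Un(n)$, or $\Sp(n)$, respectively. We always assume that $n$ exceeds a suitable absolute constant. Write $V_\C$ for the defining complex representation of $G$. Thus $V_\C=V\otimes\C$ if $\F=\R$, and $V_\C=V$ otherwise. An $\F$-subspace $D\subseteq V$ determines a subspace $D_\C\subseteq V_\C$ in the same way. Set
$$N=\dim_\C V_\C,\qquad M=\dim_\R V,$$
so that $n\le N\le M\le4n$. Eigenvalues and traces refer to $V_\C$. We write $\tau=\frac1N\tr$ and $\|A\|_2^2=\tau(A^*A)$. The orthogonal projection onto $D_\C$ has normalized trace $(\dim_\F D)/n$.

\begin{definition} An element $g\in G$ is \emph{$\delta$-spread} if, for each $z\in\C$ with $|z|=1$, at least $N/10$ of the eigenvalues $\zeta$ of $g$, counted with multiplicity, satisfy $|\zeta-z|\ge\delta$. \end{definition}

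This is a variant of a notion from \cite{AGL}. We use concentration of measure in the following form.

\begin{theorem}{\cite[Theorem 5.17]{Meckes}}\label{thm:conc} Consider a finite product of groups $\SO(n_i)$, $\Un(n_i)$, or $\Sp(n_i)$ with all $n_i\ge n/2$. Equip it with Haar measure and with the $\ell^2$-sum of the unnormalized Hilbert--Schmidt distances. If $f$ is a real $L$-Lipschitz function on this product, then
$$\P(|f-\E f|\ge t)\le2\exp(-cnt^2/L^2).$$
In particular, the variance of $f$ is at most $CL^2/n$. \end{theorem}

For complex functions we apply this to the real and imaginary parts. A word map of length $\ell$ is $\ell$-Lipschitz for these distances, and the trace is $\sqrt N$-Lipschitz.

\subsection{Random vectors}\label{subsec:vectors}

We repeatedly pass from tail bounds to negative moments. Let $X\ge0$ be a random variable with $\P(X\le t)\le(Bt)^s$ for all $t>0$, where $s\ge1$. Integrating the tail gives
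\begin{equation}\label{eq:moments} \E X^{-p}\le \frac{s}{s-p}B^p\le(e^2B)^p\qquad\text{for } 0\le p\le s/2. \end{equation}

\begin{lemma}\label{lem:sphere} Let $1/20\le\gamma\le1$, and let $u$ be uniform on the unit sphere of a real subspace $V'\subseteq V$. Let $L$ be a real linear map from $V'$ to a Euclidean space, with at least $\gamma M$ singular values that are at least $\sigma>0$. For every vector $y$ in the target,
$$\E\|Lu+y\|^{-p}\le(C/\sigma)^p\qquad\text{for } 0\le p\le\gamma M/3.$$ \end{lemma}

\begin{proof} Let $s=\lceil2\gamma M/3\rceil$, so that $s\le\dim_\R V'-2$. If $\|Lu+y\|\le t\sigma$, then the projection of $u$ to the span of the first $s$ singular vectors lies in a fixed ball of radius $t$. This projection has density at most $(M/2\pi)^{s/2}$, and the ball has volume at most $(2\pi e/s)^{s/2}t^s$. Hence the event has probability at most $(t\sqrt{eM/s})^s$. Now apply \eqref{eq:moments}. \end{proof}

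Let $x_1,\dots,x_d$ be independent Haar random elements of $G$. By a \emph{query} we mean the act of revealing one vector $x_i^{\pm1}v$. The index, the sign, and $v$ may depend measurably on earlier answers and on auxiliary randomness independent of $x$. After finitely many queries, each $x_i$ is known on an $\F$-subspace $D_i$, and $x_i\inv$ is known on $x_iD_i$. We will always have $\dim_\F D_i\le n/2$.

\begin{lemma}\label{lem:query} Conditionally on the queries and their answers, the $x_i$ are independent, and $x_i$ is uniform on a coset of the pointwise stabilizer of $D_i$. In particular, if $\dist(v,D_i)=\rho$, then $x_iv$ is the sum of a known vector and $\rho u$, where $u$ is uniform on the unit sphere of $(x_iD_i)^\perp$. The same holds for $x_i\inv$, with $D_i$ and $x_iD_i$ exchanged. \end{lemma}

\begin{proof} The pointwise stabilizer of $D_i$ is the classical group of $D_i^\perp$, which acts transitively on the unit sphere of $D_i^\perp$. A further query involves only one $x_i$, and its possible answers partition the current coset into cosets of the next stabilizer. The claim follows by induction. \end{proof}

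\subsection{Matrix coefficients}\label{subsec:coeff}

Let $\lambda$ be a dominant weight of a simply connected compact simple Lie group. Let $V_\lambda$ be the corresponding representation, $\chi_\lambda$ its character, and $v_\lambda$ a unit highest weight vector. Put
$$\varphi_\lambda(g)=|\langle gv_\lambda,v_\lambda\rangle|\le1.$$
The vector $v_\lambda\otimes v_{\lambda'}$ generates a copy of $V_{\lambda+\lambda'}$ in $V_\lambda\otimes V_{\lambda'}$. Therefore
\begin{equation}\label{eq:cartan} \varphi_{\lambda+\lambda'}=\varphi_\lambda\varphi_{\lambda'},\qquad \dim V_{\lambda+\lambda'}\le\dim V_\lambda\cdot\dim V_{\lambda'}. \end{equation}
By Schur's lemma, $\chi_\lambda(g)/\chi_\lambda(1)$ is the average of $\langle k\inv gkv_\lambda,v_\lambda\rangle$ over $k$. Word measures are invariant under conjugation, so
\begin{equation}\label{eq:coherent} \E|\chi_\lambda(w(x))|\le\chi_\lambda(1)\,\E\,\varphi_\lambda(w(x)). \end{equation}
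Both $|\chi_\lambda|$ and $\varphi_\lambda$ descend to the adjoint group. In large rank, we may thus compute both sides of \eqref{eq:coherent} in the classical group $G$ with the same adjoint group.

Let $r=\lfloor N/2\rfloor$. Choose the usual orthonormal weight vectors $e_1,\dots,e_r$ in $V_\C$, so that $e_1\wedge\dots\wedge e_i$ is a highest weight vector of weight $\varepsilon_1+\dots+\varepsilon_i$. Let $E_i$ be the complex span of $e_1,\dots,e_i$. If $\F=\R$, then $E_r$ is orthogonal to its complex conjugate. For $h\in G$, write $h_{ij}=\langle he_j,e_i\rangle$, and let $\Delta_i(h)$ be the leading $i\times i$ minor of $(h_{ij})$.

\begin{definition} Let $\mu$ be a partition with at most $r$ rows, with row lengths $\mu_j$ and column lengths $\mu'_k$. Define
$$\Phi_\mu(h)=\prod_k|\Delta_{\mu'_k}(h)|.$$
We write $s_\mu$ for the dimension of the representation of $\GL_N(\C)$ with highest weight $\mu$. \end{definition}

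\begin{lemma}\label{lem:reduction} Let $\chi$ be a nontrivial irreducible character of a compact simple Lie group with the same adjoint group as $G$. There is a nonempty partition $\mu$ with at most $r$ rows such that $\chi(1)\le s_\mu^2$ and, for every word $w$,
$$\E|\chi(w(x))|\le\chi(1)\big(\E\,\Phi_\mu(w(x))\big)^{1/2}.$$ \end{lemma}

\begin{proof} Let $\lambda$ be the highest weight of $\chi$. In type $A$, write $\lambda=\lambda^++\lambda^-$, where $\lambda^+$ involves the fundamental weights $\omega_i$ with $i\le r$, and $\lambda^-$ involves the others. By \eqref{eq:cartan}, one of the two corresponding representations has dimension at least $\chi(1)^{1/2}$. If it is the first, take $\mu=\lambda^+$. Otherwise replace $\chi$ by $\overline\chi$ and take $\mu$ to be the weight dual to $\lambda^-$. In either case $\varphi_\lambda\le\Phi_\mu\le\Phi_\mu^{1/2}$.

In the other types, write $\lambda=\sum\lambda_i\varepsilon_i$. Automorphisms preserve word measures, so in type $D$ we may assume that $\lambda_r\ge0$. Then $\mu=2\lambda$ is a partition, and $\varphi_\lambda^2=\Phi_\mu$ by \eqref{eq:cartan}. The representation $V_{2\lambda}$ occurs in the representation of $\GL_N(\C)$ with highest weight $\mu$. Together with the Weyl dimension formula, this gives $\chi(1)\le\dim V_{2\lambda}\le s_\mu$.

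In all types, we conclude by \eqref{eq:coherent} and the Cauchy--Schwarz inequality. \end{proof}

\section{The spectrum of a word}\label{sec:spectrum}

In this section and the next, we fix a nontrivial reduced word $w=\sigma_\ell\cdots\sigma_1$ and set
$$T=\ell\,\beta(w),\qquad\text{so that}\quad \ell\le T\le\ell^2.$$
The phrase `for large $n$' means that $n$ is sufficiently large in terms of $\ell$ alone.

\subsection{Traces of monomials}\label{subsec:monomials}

Fix $\F$-subspaces $D_1,\dots,D_d$ of $V$ of dimension at most $n/2$. Let $u_i$ be a Haar random element of the classical group of $D_i^\perp$, extended by zero on $D_i$, with the $u_i$ independent. A \emph{monomial} of length $p$ is a product
$$Z=b_0\,U_1\,b_1\cdots U_p\,b_p,$$
where each $U_j$ is some $u_i$ or $u_i^*$, and the $b_j$ are fixed operators on $V_\C$ of norm at most one. Its \emph{degree} is the element of $F_d$ obtained by omitting the $b_j$, and replacing $u_i$ and $u_i^*$ by the $i$th generator and its inverse.

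The next lemma is a form of asymptotic freeness \cite{Voiculescu, CS}. Since the $u_i$ act on spaces of different dimensions, we give a direct proof by the usual loop equation (compare \cite{CGM}).

\begin{lemma}\label{lem:monomial} If $Z$ is a monomial of length $p$ and nontrivial degree, then $\E|\tr Z|^2\le C_p$, where $C_p$ depends only on $p$. \end{lemma}

\begin{proof} We argue by induction on $p\geq 1$. The function $\tr Z$ is $p\sqrt N$-Lipschitz, so its variance is $O(p^2)$ by Theorem \ref{thm:conc}. It remains to bound its mean. After taking an adjoint and permuting cyclically, we may assume that $Z=uP$, where $u=u_i$ and $P$ is a monomial.

Let $e$ be the orthogonal projection onto $(D_i^\perp)_\C$, and let $N'=\tr e\ge N/2$. Let $(X_\alpha)$ be a Hilbert--Schmidt orthonormal basis of the Lie algebra of the classical group of $D_i^\perp$, extended by zero. For operators $A$ and $B$ of norm at most one,
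\begin{equation}\label{eq:casimir} \sum_\alpha\tr(X_\alpha AX_\alpha B)=-\epsilon\,\tr(eA)\tr(eB)+O(N), \end{equation}
where $\epsilon=1$ if $\F=\C$ and $\epsilon=1/2$ otherwise. Indeed, for $A=eAe$, the sum $\sum X_\alpha AX_\alpha$ equals $-(\tr A)e$ in the unitary case. In the other two cases it equals $-\frac12(\tr A)e\pm\frac12A^\dagger$, where $A^\dagger$ is the transpose with respect to the invariant bilinear form.

The derivative of $\tr(X_\alpha uP)$ along the flow $u\mapsto\exp(tX_\alpha)u$ has mean zero. Summing over $\alpha$ and using \eqref{eq:casimir}, we obtain
$$N'\,\E\tr(uP)=-\sum_{P=P_1uP_2}\E\big[\tr(uP_1)\tr(uP_2)\big]+\sum_{P=P_1u^*P_2}\E\big[\tr(eP_1)\tr(eP_2)\big]+O(pN).$$
The sums run over the occurrences of $u$ and of $u^*$ in $P$. In each term, both monomials have length less than $p$. They cannot both have trivial degree, since $uP$ would then have trivial degree. We bound one trace by induction and the other by $N$. Dividing by $N'$ completes the proof. \end{proof}

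\subsection{A grading by the free group}\label{subsec:grading}

The following construction is deterministic. Let $g_1,\dots,g_\ell$ be unitary operators on $V_\C$, and let $a_1,\dots,a_\ell$ be orthogonal projections. In the $*$-algebra $\End(V_\C)\otimes\C[F_d]$, consider the unitary elements
$$\widehat g_j=g_ja_j\otimes1+g_j(1-a_j)\otimes\sigma_j.$$

\begin{definition} For $0\le j\le\ell$ and $f\in F_d$, define $W_j(f)\in\End(V_\C)$ by
$$\widehat g_j\cdots\widehat g_1=\sum_{f\in F_d}W_j(f)\otimes f.$$ \end{definition}

Applying the trivial character of $F_d$, we see that $g_\ell\cdots g_1=\sum_fW_\ell(f)$.

\begin{lemma}\label{lem:grading} If $\tau(a_j)\le\kappa$ for all $j$, then $\|W_\ell(1)\|_2^2\le\kappa\,\beta(w)$. \end{lemma}

\begin{proof} The element $\widehat g_j\cdots\widehat g_1$ is unitary. Multiplying it by its adjoint and taking the coefficient of $1\in F_d$ gives
\begin{equation}\label{eq:unitary} \sum_fW_j(f)W_j(f)^*=1. \end{equation}
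Hence $\pi_j(f)=\|W_j(f)\|_2^2$ defines a probability measure on $F_d$. We have
$$W_j(f)=g_ja_jW_{j-1}(f)+g_j(1-a_j)W_{j-1}(\sigma_j\inv f),$$
and the two summands have orthogonal ranges. Therefore
\begin{equation}\label{eq:chain} \pi_j(f)=\|a_jW_{j-1}(f)\|_2^2+\|(1-a_j)W_{j-1}(\sigma_j\inv f)\|_2^2. \end{equation}

Define a Markov chain on $F_d$, started at $1$, as follows. At step $j$, from a state $f$ with $\pi_{j-1}(f)>0$, the chain stays put with probability $\|a_jW_{j-1}(f)\|_2^2/\pi_{j-1}(f)$, and otherwise moves to $\sigma_jf$. By \eqref{eq:chain}, its law at time $j$ is $\pi_j$. Let $I$ be the random set of steps at which it stays put. By \eqref{eq:unitary},
$$\P(j\in I)=\sum_f\|a_jW_{j-1}(f)\|_2^2=\tau(a_j)\le\kappa.$$
The chain ends at $1$ if and only if $I$ kills $w$. Taking optimal weights $y_j$ in Definition \ref{def:block}, we conclude that
$$\pi_\ell(1)=\P(I\text{ kills }w)\le\E\sum_{j\in I}y_j\le\kappa\,\beta(w).\qedhere$$ \end{proof}

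\begin{prop}\label{prop:conditioned} Let $D_1,\dots,D_d$ be $\F$-subspaces of dimension at most $n/(1000\,\beta(w))$. Let $x_1,\dots,x_d$ be independent, with $x_i$ uniform on an arbitrary left coset in $G$ of the pointwise stabilizer of $D_i$. For large $n$,
$$\P\big(|\tau(w(x))|>1/10\big)\le\exp(-cn^2/\ell^2).$$ \end{prop}

\begin{proof} Let $g_j$ be the value of the letter $\sigma_j$ at $x$. Let $a_j$ be the projection onto $(D_i)_\C$ if $\sigma_j$ is the $i$th generator, and onto $(x_iD_i)_\C$ if $\sigma_j$ is its inverse. Choose a representative $c_i$ of the $i$th coset. The operator $g_ja_j$ is not random. In the notation of Section \ref{subsec:monomials}, the operator $g_j(1-a_j)$ equals $c_iu_i$ in the first case and $u_i^*c_i^*$ in the second.

Expanding the product thus expresses $w(x)$ as a sum of $2^\ell$ monomials, and $W_\ell(f)$ is the sum of those of degree $f$. By Lemma \ref{lem:grading}, we always have
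$$|\tau(W_\ell(1))|\le\|W_\ell(1)\|_2\le1000^{-1/2}.$$
By Lemma \ref{lem:monomial}, the remaining monomials contribute $O_\ell(1/n)$ to $\E\,\tau(w(x))$, uniformly in the subspaces and cosets. Hence $|\E\,\tau(w(x))|\le1/20$ for large $n$. The function $\tau(w(x))$ is $\ell/\sqrt N$-Lipschitz, and the result follows from Theorem \ref{thm:conc}. \end{proof}

\subsection{The spread of eigenvalues}\label{subsec:spread}

Proposition \ref{prop:conditioned} still has the exponent $n^2/\ell^2$. Its strength is that it holds after arbitrary conditioning, so it can be applied many times in succession.

\begin{theorem}\label{thm:spread} There is an absolute constant $\delta_0\in(0,1)$ such that, for large $n$ and all $0<\delta\le\delta_0$, independent Haar random elements $x_1,\dots,x_d$ of $G$ satisfy
$$\P\big(w(x)\text{ is not $\delta$-spread}\big)\le\delta^{\,cn^2/T}.$$ \end{theorem}

We first prepare some notation and a lemma. Let $m=\lfloor n/(1000\,T)\rfloor$, and let $v_1,\dots,v_m$ be uniform unit vectors in $V$, independent of each other and of $x$. Let $g_j$ be the value of $\sigma_j$ at $x$. The \emph{trajectory} of $v_i$ is the sequence
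$$v_i,\quad g_1v_i,\quad g_2g_1v_i,\quad\dots,\quad w(x)v_i,$$
which is revealed by $\ell$ queries. Let $\mathcal F_i$ be the $\sigma$-algebra generated by the first $i$ trajectories. Such trajectories are a familiar tool in finite classical groups \cite{LS}. They were used for unitary groups in \cite{AGL}, and the proof of \eqref{eq:second} below follows the method of that paper.

\begin{lemma}\label{lem:onevector} There is an absolute constant $\delta_0>0$ such that, for large $n$, all $0<\delta\le\delta_0$, all central $z\in G$, and all $1\le i\le m$,
$$\P\big(\|(w(x)-z)v_i\|\le4\delta\ \big|\ \mathcal F_{i-1}\big)\le\delta^{M/9}.$$
The same holds for $z=-1$ when this scalar does not belong to $G$. \end{lemma}

\begin{proof} Denote the conditional probability by $q$. We prove two bounds on $q$.

The earlier trajectories involve at most $\ell m\le n/(1000\,\beta(w))$ queries. By Lemma \ref{lem:query}, we may apply Proposition \ref{prop:conditioned} conditionally on $\mathcal F_{i-1}$. Suppose that $|\tau(w(x))|\le1/10$, and let $\theta$ be the proportion of eigenvalues within $1/10$ of $z$. Considering the real part of $\overline z\,\tau(w(x))$ gives $0.995\,\theta-(1-\theta)\le1/10$, so $\theta<0.6$. Thus the real linear map $w(x)-z$ on $V$ has at least $0.4M$ singular values that are at least $1/10$. The vector $v_i$ is independent of $x$ and $\mathcal F_{i-1}$, so Lemma \ref{lem:sphere} and Markov's inequality give
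\begin{equation}\label{eq:first} q\le(C\delta)^{M/8}+\exp(-cn^2/\ell^2). \end{equation}

For the second bound, write $\xi_0,\dots,\xi_\ell$ for the trajectory of $v_i$. For $j\ge-1$, let $H_j$ be the $\F$-span of the earlier trajectories together with $\xi_0,\dots,\xi_j$. Its dimension is at most $(\ell+1)m\le n/500$. Put $\rho_j=\dist(\xi_j,H_{j-1})$ and $p=M/8$. By Lemma \ref{lem:sphere}, we have $\E[\rho_0^{-p}\mid\mathcal F_{i-1}]\le C^p$.

Just before $\xi_j=g_j\xi_{j-1}$ is revealed, $g_j$ is known on some subspace $D$ with $g_jD\subseteq H_{j-1}$. Since $w$ is reduced, we have $D\subseteq H_{j-2}$, and so $\dist(\xi_{j-1},D)\ge\rho_{j-1}$. Apply Lemma \ref{lem:query}, and then Lemma \ref{lem:sphere} with $L$ the projection from $(g_jD)^\perp$ onto $H_{j-1}^\perp$. We find that the conditional expectation of $\rho_j^{-p}$ at this moment is at most $C^p\rho_{j-1}^{-p}$. Hence $\E[\rho_\ell^{-p}\mid\mathcal F_{i-1}]\le C^{(\ell+1)p}$. As $\|(w(x)-z)v_i\|\ge\rho_\ell$, it follows that
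\begin{equation}\label{eq:second} q\le(4C^{\ell+1}\delta)^{M/8}. \end{equation}

Let $\delta_1=(4C^{\ell+1})^{-9}$, with $C$ as in \eqref{eq:second}. If $\delta\le\delta_1$, then \eqref{eq:second} gives $q\le\delta^{M/9}$. Suppose that $\delta_1\le\delta\le\delta_0$. For a small enough absolute $\delta_0$, the first term of \eqref{eq:first} is at most $\frac12\delta^{M/9}$. For large $n$, the second term is at most $\frac12\delta_1^{M/9}$. This proves the lemma. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}] We may assume that $\delta_0\le2^{-18}$. If $\F=\C$, let $\mathcal Z$ be a $\delta$-net of the unit circle with at most $8/\delta$ points. Otherwise let $\mathcal Z=\{\pm1\}$. For $z\in\mathcal Z$, let $\mathcal E_z$ be the event that more than $9N/10$ eigenvalues of $w(x)$ lie within $3\delta$ of $z$.

If $w(x)$ is not $\delta$-spread, then some $\mathcal E_z$ occurs. This is clear for $\F=\C$. In the other cases the spectrum is invariant under complex conjugation. If more than $9N/10$ eigenvalues lie within $\delta$ of a point $z'$ of the unit circle, then some eigenvalue lies within $\delta$ of both $z'$ and $\overline{z'}$. Hence $z'$ is within $2\delta$ of $1$ or $-1$.

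Fix $x$ in $\mathcal E_z$. The map $w(x)-z$ has norm at most $2$, and it has norm at most $3\delta$ on the orthogonal complement of a real subspace of dimension $s\le M/10$. The squared length of the projection of $v_i$ to this subspace has the beta distribution with parameters $s/2$ and $(M-s)/2\ge1$, or is zero if $s=0$. So the length is at most $\delta/2$ with probability at least $(\delta/2)^s$. In that event, $\|(w(x)-z)v_i\|\le4\delta$. Using the independence of the $v_i$ given $x$, and then Lemma \ref{lem:onevector}, we obtain
$$(\delta/2)^{mM/10}\,\P(\mathcal E_z)\le\P\big(\|(w(x)-z)v_i\|\le4\delta\text{ for all }i\le m\big)\le\delta^{mM/9}.$$
Thus $\P(\mathcal E_z)\le(2^9\delta)^{mM/90}\le\delta^{mM/180}$. Finally, $|\mathcal Z|\le\delta^{-2}$, and $mM\ge n^2/(2000\,T)$ for large $n$. Summing over $z$ gives the theorem. \end{proof}

\section{Fourier coefficients of word measures}\label{sec:fourier}

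By Lemma \ref{lem:reduction}, our task is to compare $\E\,\Phi_\mu(w(x))$ with $s_\mu$. Throughout this section, $\mu$ is a nonempty partition with at most $r\le N/2$ rows.

\subsection{Dimensions}\label{subsec:dim}

Let $\varepsilon=c_0/\ell^4$, where $c_0\le1/2$ is a small absolute constant to be chosen in the proof of Proposition \ref{prop:short}. Let $\eta$ be the partition formed by the first $\lfloor\varepsilon N\rfloor$ columns of $\mu$.

\begin{definition} For $0<t\le1$, we set
$$S_t=\sum_{j=1}^rN\log\Big(1+\frac{t\mu_j}N\Big),\qquad S=S_1,\qquad R=\sum_{(j,k)\in\eta}\log\frac N{\max(\eta_j,\eta'_k)}.$$
Here $(j,k)$ denotes the box in row $j$ and column $k$. \end{definition}

We have $\min(a,N)\le2N\log(1+a/N)$ for all $a\ge0$. In particular, the number of boxes of $\eta$ satisfies $|\eta|\le2S$. The inequalities $\log(1+ta)\ge t\log(1+a)$ and $1+ta\ge t(1+a)$ give
\begin{equation}\label{eq:scaling} S_{tt'}\ge tS_{t'},\qquad S_t\ge S-\tfrac12N^2\log(1/t)\qquad\text{for }0<t,t'\le1. \end{equation}

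\begin{lemma}\label{lem:dim} We have $\log s_\mu\le S+N^2$ and $\log s_\mu\le R+C\log(2\ell)\,S$. \end{lemma}

\begin{proof} The representation of $\GL_N(\C)$ attached to a partition embeds in the tensor product of the symmetric powers given by its rows. The $a$th symmetric power has dimension at most $\binom{N+a}a$, and
\begin{equation}\label{eq:binom} \log\binom{N+a}a\le N\log\Big(1+\frac aN\Big)+a\log\Big(1+\frac Na\Big). \end{equation}
The last term is at most $N$, which proves the first claim.

For the second, we use $s_\mu\le s_\eta\,s_{\mu-\eta}$, as in \eqref{eq:cartan}. The nonzero rows of $\mu-\eta$ come from rows with $\mu_j>\varepsilon N$. For $a>\varepsilon N$, the last term of \eqref{eq:binom} is at most $\min(a,N)\log(1+1/\varepsilon)$. Hence $\log s_{\mu-\eta}\le C\log(2\ell)\,S$.

By the hook-content formula \cite[I.3]{Macdonald},
$$s_\eta=\prod_{(j,k)\in\eta}\frac{N+k-j}{\operatorname{hook}(j,k)}.$$
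Each numerator is at most $2N$. The hook length is at least $\eta_j-k+1$ and at least $\eta'_k-j+1$, so
$$\frac{\operatorname{hook}(j,k)}{\max(\eta_j,\eta'_k)}\ge\frac{\eta_j-k+1}{\eta_j}\cdot\frac{\eta'_k-j+1}{\eta'_k}.$$
Since $a!\ge(a/e)^a$, the product of the right-hand sides over all boxes is at least $e^{-2|\eta|}$. Therefore $\log s_\eta\le R+3|\eta|\le R+6S$. \end{proof}

\subsection{Short rows}\label{subsec:short}

The quantity $R$ can be recovered from concentration of measure alone.

\begin{prop}\label{prop:short} For large $n$, we have $\E\,\Phi_\mu(w(x))\le2\exp(-R/4+CS)$. \end{prop}

\begin{proof} Let $h=w(x)$. We first show that
\begin{equation}\label{eq:entries} \E|h_{ij}|^2\le C/N\qquad\text{for all }i,j\le r. \end{equation}
For fixed $g\in G$, the function $k\mapsto(k\inv gk)_{ij}$ on $G$ is $2$-Lipschitz. By Schur's lemma, its mean is $\tau(g)$ if $i=j$ and zero otherwise. Its mean square is thus at most $|\tau(g)|^2+C/N$. Lemma \ref{lem:monomial}, with all $D_i=0$, gives $\E|\tau(h)|^2\le1/N$ for large $n$. The law of $h$ is invariant under conjugation, and \eqref{eq:entries} follows.

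For a box $(j,k)$ of $\eta$, put
$$q_{jk}=\sum_{i\le\eta'_k}|h_{ij}|^2,\qquad\theta_{jk}=\Big(\frac{\max(\eta_j,\eta'_k)}N\Big)^{1/2},\qquad\text{and let}\quad Q=\sum_{(j,k)\in\eta}\frac{q_{jk}}{\theta_{jk}}.$$
By Hadamard's inequality and the bound $q\le\theta e^{q/\theta}$,
$$\Phi_\mu(h)\le\Phi_\eta(h)\le\prod_{(j,k)\in\eta}q_{jk}^{1/2}\le\exp(-R/4+Q/2).$$
By \eqref{eq:entries}, we have $\E q_{jk}\le C\theta_{jk}^2\le C\theta_{jk}$, so $\E Q\le C|\eta|\le CS$.

The coefficient of $|h_{ij}|^2$ in $Q$ is at most $(N\eta_j)^{1/2}\le\varepsilon^{1/2}N$. Hence $\sqrt Q$, as a function of $x$, has Lipschitz constant $L$ with $L^2\le\ell^2\varepsilon^{1/2}N=c_0^{1/2}N$. Let $X=\sqrt Q-\E\sqrt Q$. If $c_0$ is small enough, Theorem \ref{thm:conc} gives $\P(|X|\ge t)\le2e^{-3t^2}$, and so $\E e^{X^2}\le2$. Since $Q/2\le\E Q+X^2$, the result follows. \end{proof}

\subsection{Spread elements}\label{subsec:conj}

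We turn to the quantity $S$. The estimate here concerns a single conjugacy class, and does not involve the word.

\begin{prop}\label{prop:conj} Let $0<\delta\le1$, let $g\in G$ be $\delta$-spread, and let $k$ be Haar random in $G$. Then
$$\E\,\Phi_\mu(k\inv gk)\le\exp(-c\,S_{\delta^4}).$$ \end{prop}

The proof uses the fact that a spread element moves a random vector well away from the line that it spans.

\begin{lemma}\label{lem:moves} Let $0<\delta\le 1$, let $g$ be $\delta$-spread, and let $H'\subseteq H$ be $\F$-subspaces of $V$ with $\dim_\R H\le M/100$. Let $u$ be uniform on the unit sphere of $(H')^\perp$, and put $\rho=\dist(gu,H+u\F)$. Then
$$\E\rho^{-p}\le(C/\delta^2)^p\qquad\text{for }0\le p\le M/100.$$ \end{lemma}

\begin{proof} Let $\Pi$ be the orthogonal projection onto $H^\perp$. Let $\Sigma$ be the set of pairs $(\alpha,\omega)\in\R_{\ge0}\times\F$ with $\alpha^2+|\omega|^2=1$, and put $L_{\alpha,\omega}v=\alpha\,gv-v\omega$. Then
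$$\rho\ge\min_{(\alpha,\omega)\in\Sigma}\|\Pi L_{\alpha,\omega}u\|.$$

We claim that the real linear map $L_{\alpha,\omega}$ on $V$ has at least $M/10$ singular values that are at least $\delta/2$. If $\F=\HH$, we may conjugate by right multiplication by a unit quaternion, which commutes with $g$, and so assume that $\omega\in\C$. In all cases, the singular values are then the numbers $|\alpha\zeta-\omega|$, each repeated $M/N$ times, where $\zeta$ runs over the eigenvalues of $g$. Writing $\omega=|\omega|z$ with $|z|=1$, we have
$$|\alpha\zeta-\omega|^2=(\alpha-|\omega|)^2+\alpha|\omega|\,|\zeta-z|^2\ge\tfrac14(\alpha+|\omega|)^2|\zeta-z|^2\ge\tfrac14|\zeta-z|^2.$$
This proves the claim.

It follows that the restriction of $\Pi L_{\alpha,\omega}$ to $(H')^\perp$ has at least $0.08M$ singular values that are at least $\delta/2$. By Lemma \ref{lem:sphere},
$$\P(\|\Pi L_{\alpha,\omega}u\|\le t)\le(Ct/\delta)^{M/40}.$$
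The function $(\alpha,\omega)\mapsto\|\Pi L_{\alpha,\omega}u\|$ is $2$-Lipschitz, and for $t\le1$ the set $\Sigma$ has a $t$-net with at most $Ct^{-4}$ points. As $M$ is large, we obtain
$$\P(\rho\le t)\le Ct^{-4}(Ct/\delta)^{M/40}\le(Ct/\delta^2)^{M/50}.$$
The final bound is trivial for $t>1$. Now apply \eqref{eq:moments}. \end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conj}] Let $h=k\inv gk$, let $P$ be the orthogonal projection onto $E_r$, and let $J=\lfloor N/1000\rfloor$. Suppose that $v_1,\dots,v_J$ are orthonormal vectors with $v_j\in E_{4j-3}$. For each $i\le r$, extend those $v_j$ with $4j-3\le i$ to an orthonormal basis of $E_i$, and apply Hadamard's inequality to $\Delta_i(h)$. This gives
\begin{equation}\label{eq:hadamard} \Phi_\mu(h)\le\prod_{j=1}^J\|Phv_j\|^{\mu_{4j-3}}. \end{equation}

We choose the $v_j$ adaptively, querying $k$ in $J$ rounds. At the start of round $j$, the element $k$ is known on a subspace $D$, where $D_\C$ contains $v_1,\dots,v_{j-1}$ and has complex dimension at most $4(j-1)$. Choose a unit vector $v_j\in E_{4j-3}$ orthogonal to $D_\C$. If $\F\ne\R$, put $b=v_j$. If $\F=\R$, then $v_j$ is isotropic, so $v_j=(b+\sqrt{-1}\,a)/\sqrt2$ for orthonormal vectors $a,b\in D^\perp$. The round consists of the following queries:
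\begin{enumerate}
\item If $\F=\R$, reveal $ka$.
\item Reveal $u=kb$.
\item If $\F=\R$, reveal $k\inv(gka)=ha$.
\item Reveal $k\inv(gu)=hb$.
\end{enumerate}
These determine $hv_j$, and increase $\dim_\C D_\C$ by at most four.

Let $H'$ be the subspace on which $k\inv$ is known just before the second query. Put $H=H'+gka\,\R$ if $\F=\R$, and $H=H'$ otherwise. Both subspaces are determined before $u$ is revealed, and $u$ is uniform on the unit sphere of $(H')^\perp$. Just before the last query, $k\inv$ is known on $H+u\F$, which has real dimension at most $M/100$. By Lemma \ref{lem:query}, the vector $hb$ is the sum of a known vector and $\rho u'$. Here $\rho$ is as in Lemma \ref{lem:moves}, and $u'$ is uniform on the unit sphere of a subspace of real codimension at most $M/100$.

If $\F\ne\R$, then $1-P$ is a projection of real rank at least $M/2$. If $\F=\R$, then $\|(1-P)v\|^2\ge\frac12\|v\|^2$ for all real vectors $v$, because $E_r$ is orthogonal to its conjugate. In either case Lemma \ref{lem:sphere} applies to $u'$, with $\gamma=0.4$. Put $Y=\|(1-P)hv_j\|^2$, and write $\E_j$ for expectation conditional on the earlier rounds. Combining Lemmas \ref{lem:sphere} and \ref{lem:moves}, we find that
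$$\E_jY^{-p}\le(C/\delta^4)^p\qquad\text{for }0\le p\le N/200.$$

For $A>0$ and $0<p\le N/200$, we have $\|Phv_j\|^A\le e^{-AY/2}\le(2p/(eAY))^p$. Hence
$$\E_j\|Phv_j\|^A\le\Big(\frac{C_1p}{eA\delta^4}\Big)^p$$
for an absolute constant $C_1$. Let $t=200A\delta^4/(C_1N)$ and take $p=\min(t,1)N/200$. The right-hand side is $e^{-tN/200}$ if $t\le1$, and $(et)^{-N/200}$ if $t\ge1$. In both cases it is at most $(1+t)^{-N/200}$, and this bound also holds when $A=0$.

Taking conditional expectations successively in \eqref{eq:hadamard}, we obtain
$$\log\E\,\Phi_\mu(h)\le-\frac N{200}\sum_{j=1}^J\log\Big(1+\frac{c\,\delta^4\mu_{4j-3}}N\Big).$$
The $\mu_j$ are nonincreasing, so the sum is at least $J/r$ times the corresponding sum over all $r$ rows. The proposition now follows from \eqref{eq:scaling}. \end{proof}

\subsection{The mixing time}\label{subsec:mixing}

We now combine the preceding estimates with Theorem \ref{thm:spread}.

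\begin{theorem}\label{thm:fourier} Let $K$ be a compact simple Lie group whose rank is sufficiently large in terms of $\ell(w)$. For every irreducible character $\chi$ of $K$,
$$\E\,|\chi(w(x))|\le\chi(1)^{1-c/(\ell(w)\beta(w))}.$$ \end{theorem}

\begin{proof} We may assume that $\chi$ is nontrivial. Let $\mu$ be given by Lemma \ref{lem:reduction}, and put $\Lambda=\log s_\mu$. It suffices to show that
\begin{equation}\label{eq:goal} \E\,\Phi_\mu(w(x))\le2\exp(-c\Lambda/T). \end{equation}
Indeed, $s_\mu\ge N$ and $T\le\ell^2$, so for large $n$ the factor $2$ can be removed by halving $c$.

Let $C_2$ be a large absolute constant. Suppose first that $R\ge C_2\log(2\ell)\,S$. Then $\Lambda\le2R$ by Lemma \ref{lem:dim}. Proposition \ref{prop:short} bounds the left-hand side of \eqref{eq:goal} by $2e^{-R/8}\le2e^{-\Lambda/16}$, as required.

Now suppose that $R<C_2\log(2\ell)\,S$. By Lemma \ref{lem:dim},
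\begin{equation}\label{eq:two} \Lambda\le C\log(2\ell)\,S\le CTS\qquad\text{and}\qquad\Lambda\le S+N^2. \end{equation}
Take $\delta=\delta_0\exp(-S/(4N^2))$. By \eqref{eq:scaling}, we have $S_{\delta^4}\ge\delta_0^4S/2$. We separate the expectation according to whether $w(x)$ is $\delta$-spread. Theorem \ref{thm:spread}, Proposition \ref{prop:conj}, and invariance under conjugation give
$$\E\,\Phi_\mu(w(x))\le\exp\big(-c(N^2+S)/T\big)+\exp(-cS).$$
Together with \eqref{eq:two}, this proves \eqref{eq:goal}. \end{proof}

\begin{theorem}\label{thm:mixing} There is an absolute constant $C$ with the following property. Let $w_1,\dots,w_t$ be nontrivial words such that
$$\sum_{i=1}^t\frac1{\ell(w_i)\beta(w_i)}\ge C.$$
For every compact simple Lie group $K$ whose rank is sufficiently large in terms of the lengths of these words,
$$\|\nu_{w_1,K}*\dots*\nu_{w_t,K}-1\|_\infty\le\frac2{\rank K}.$$
In particular, $t_\infty(w)\le\lceil C\,\ell(w)\beta(w)\rceil$ for every nontrivial word $w$. \end{theorem}

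\begin{proof} Let $a_i(\chi)=\E\,\overline\chi(w_i(x))/\chi(1)$. The Fourier series of the convolution is
$$\sum_\chi\chi(1)\,a_1(\chi)\cdots a_t(\chi)\,\chi.$$
By Theorem \ref{thm:fourier}, a suitable choice of $C$ ensures that $|a_1(\chi)\cdots a_t(\chi)|\le\chi(1)^{-4}$. The term indexed by $\chi$ then has supremum norm at most $\chi(1)^{-2}$.

A theorem of Guralnick, Larsen, and Manack states that a compact simple Lie group has at most $y$ irreducible characters of degree at most $y$ \cite{GLM}. A nontrivial representation has finite kernel, so its degree is at least $\rank K$. Therefore
$$\sum_{\chi\ne1}\chi(1)^{-2}\le\int_{\rank K}^\infty y\cdot2y^{-3}\,dy=\frac2{\rank K}.$$
The series converges uniformly, and the stated bound follows. \end{proof}

\section{The case of positive and generic words}\label{sec:examples}

In this section, we estimate the blocking number in a number of cases, and read off the consequences of Theorem \ref{thm:mixing}.

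\subsection{Words with a simple sign pattern}

A \emph{sign change} of $w$ is an index $j$ such that one of $\sigma_j,\sigma_{j+1}$ is a generator and the other is the inverse of a generator. The least size of a set that kills $w$ is known as the cancellation norm of $w$ \cite{BGKM}, and we denote it by $\|w\|$.

\begin{prop}\label{prop:beta} Let $w$ be a nontrivial word. We have the following:
\begin{enumerate}
\item If a generator occurs $k$ times in $w$, with exponent sum $e\ne0$, then $\beta(w)\le k/|e|$.
\item If $w$ has $a\ge1$ sign changes, then $\beta(w)\le2a$.
\item In all cases, $\beta(w)\le\ell(w)/\|w\|$.
\item If $w$ is cyclically reduced, then $\beta(w^k)\le10\,\ell(w)^2$ for all $k\ge1$.
\end{enumerate} \end{prop}

\begin{proof} For the first statement, a set that kills $w$ contains at least $|e|$ occurrences of the generator. Give each occurrence weight $1/|e|$. For the third, give every position weight $1/\|w\|$.

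For the second, give weight one to $j$ and $j+1$ for each sign change $j$. Suppose that $I$ kills $w$ and avoids all these positions. The surviving word is nonempty and trivial, so it has two consecutive letters that are mutually inverse, in positions $i<i'$. There is a sign change $j$ with $i\le j<i'$. Both $j$ and $j+1$ survive, so $i=j$ and $i'=j+1$. This contradicts the fact that $w$ is reduced.

For the last statement, we use a counting function of Brooks \cite{Brooks}. For $f\in F_d$, let $\psi(f)$ be the number of occurrences of $w$ in the reduced form of $f$, minus the number of occurrences of $w\inv$. The three paths representing $f$, $f'$, and $ff'$ form a tripod, and only occurrences that straddle its center fail to cancel. So $|\psi(ff')-\psi(f)-\psi(f')|\le3\ell(w)$. Consequently, deleting one letter from any word changes $\psi$ by at most $9\ell(w)+1\le10\,\ell(w)$. Since $w$ is not conjugate to $w\inv$, we have $\psi(w^k)\ge k$. Thus $\|w^k\|\ge k/(10\,\ell(w))$, and the third statement applies. \end{proof}

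\subsection{Generic words}

Gadgil and Krishnapur showed that a string of independent uniform letters typically has cancellation norm proportional to its length \cite{GK}. We need the corresponding statement for reduced words, and prove it by counting.

\begin{prop}\label{prop:generic} Let $d\ge2$. Among the reduced words of length $\ell\geq 1$ in $F_d$, the proportion with $\beta(w)>1000$ is at most $(2d-1)^{-\ell/3}$. \end{prop}

\begin{proof} By Proposition \ref{prop:beta}, such a word is killed by a set $I$ of size $k$, where $1\le k\le\ell/1000$. Freely reducing the surviving word produces a noncrossing matching of the positions outside $I$, in which matched letters are mutually inverse. Group the matched pairs into \emph{bands}, that is, maximal sequences of the form $(i,j),(i+1,j-1),\dots$. The bands form a forest under nesting.

Since $w$ is reduced, the innermost pair of a band encloses a nonempty interval. This interval is tiled by elements of $I$ and by the intervals spanned by the children of the band. By maximality, the tiling does not consist of a single child. Hence, for a band with at most one child, the tiling contains an element of $I$. Different bands give different elements, so there are at most $k$ such bands. In a forest, the number of vertices with at least two children does not exceed the number of leaves. There are therefore at most $2k$ bands.

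It follows that $\{1,\dots,\ell\}$ is divided into at most $5k\le\ell/200$ intervals, each of which is an element of $I$, the opening side of a band, or the closing side of a band. The number of such labeled divisions is at most
$$\sum_{i\le\ell/200}\binom\ell i3^i\le(600e)^{\ell/200}\le3^{\ell/20}.$$
The labeled division determines the matching. The letters on the closing sides are determined by the other letters, of which there are $(\ell+k)/2\le0.501\,\ell$. Choosing the letters in order, we find at most $2d(2d-1)^{0.501\ell-1}$ reduced words for each labeled division. There are $2d(2d-1)^{\ell-1}$ reduced words in total, and $2d-1\ge3$. The proportion in question is thus at most $(2d-1)^{(0.05-0.499)\ell}$. \end{proof}

\subsection{Linear bounds}

Combining Theorem \ref{thm:mixing} with Propositions \ref{prop:beta} and \ref{prop:generic}, we arrive at the following.

\begin{cor}\label{cor:linear} There is an absolute constant $C$ such that:
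\begin{enumerate}
\item For $d\ge2$, all but a proportion $(2d-1)^{-\ell/3}$ of the words of length $\ell$ in $F_d$ satisfy $t_\infty(w)\le C\ell$.
\item If some generator occurs in $w$, and always with the same sign, then $t_\infty(w)\le C\ell(w)$.
\item If $w$ is nontrivial and has $a$ sign changes, then $t_\infty(w)\le C(a+1)\,\ell(w)$.
\item If $w$ is nontrivial and cyclically reduced, then $t_\infty(w^k)\le C\,\ell(w)^3k$ for all $k\ge1$.
\end{enumerate} \end{cor}

\begin{example} For positive integers $p$ and $q$, the commutator $x^py^qx^{-p}y^{-q}$ and the Baumslag--Solitar word $yx^py\inv x^{-q}$ each have one sign change. Both have mixing time $O(p+q)$. \end{example}

We end with a family for which our method does not give a linear bound.

\begin{example}\label{ex:commutator} Let $w_0$ be a generator, and let $w_{k+1}$ be the commutator of two copies of $w_k$ in disjoint sets of generators. These words are familiar from picture-hanging puzzles \cite{Demaine}. The word $w_k$ has length $4^k$ and involves $2^k$ generators. The set of all occurrences of any one generator kills $w_k$. These $2^k$ sets are disjoint, so $\beta(w_k)\ge2^k=\sqrt{\ell(w_k)}$. \end{example}

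\end{document}
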